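\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the eigenvalue law for MANOVA estimators]
{A short proof of the eigenvalue law for variance components estimators in
high-dimensional random effects models}
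\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan and Johnstone used operator-valued free probability to show that the
spectrum of a MANOVA estimator in a high-dimensional random effects model
follows a deterministic law, given by a system of fixed-point equations. We give
a short and elementary proof of their theorem, under the same hypotheses.
Its main step shows that the fixed-point map extends to a bounded holomorphic
map on a slightly enlarged product of half-planes. One application of Cauchy's
estimate then gives existence, uniqueness and stability of the solution, and
convergence of the iteration that computes it, at every spectral parameter.
The equations themselves come from differentiating a single matrix and
integrating by parts. The proof also yields a geometric rate for the iteration
and an error of order $1/n$ for the Stieltjes transform.
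\end{abstract}

\maketitle

\section{Introduction}
In quantitative genetics, the covariance of a collection of traits is split into
genetic and environmental parts, and the spectrum of the genetic part indicates
how freely a population can respond to selection \cite{LW98}. These parts cannot
be observed separately. They are estimated from measurements on related
individuals, using the random effects model
\begin{equation}\label{eq:model}
Y=X\beta+\sum_{r=1}^k U_r\alpha_r .
\end{equation}
Here the rows of $Y \in \R^{n \times p}$ record $p$ traits of $n$ individuals,
$X\beta$ is a fixed effect, and the matrices $X$ and $U_r \in \R^{n \times I_r}$
describe the design. The matrices $\alpha_r \in \R^{I_r \times p}$ are
independent, and $\alpha_r$ has i.i.d.\ $\Nor(0,\Sigma_r)$ rows. MANOVA
estimators and MINQUEs of the components $\Sigma_r$ have the form
\begin{equation}\label{eq:estimator}
\hat{\Sigma}=Y^TBY, \qquad B=B^T,\quad BX=0.
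\end{equation}
Such an estimator is typically a difference of mean squares, so $B$ is in general
both indefinite and singular.

When $p$ is comparable to $n$, the eigenvalues of $\hat\Sigma$ can be far from
those of its target. Fan and Johnstone \cite{FJ19} determined their
distribution. Their proof establishes asymptotic freeness with amalgamation for
rectangular orthogonally invariant matrices, constructs a model in a von Neumann
algebra, and computes in that model with operator-valued cumulants. In this note
we prove the same theorem from three lemmas and a few textbook facts.

\subsection{Main result}
Set $I_+=I_1+\ldots+I_k$ and
\[U=\big(\sqrt{I_1}U_1 \mid \cdots \mid \sqrt{I_k}U_k\big),\qquad
F=U^TBU \in \R^{I_+ \times I_+}.\]
We partition matrices of this size into blocks of sizes $I_1,\ldots,I_k$, and
write $\Tr_r$ for the trace of the $r^\text{th}$ diagonal block. For
$a,b \in \C^k$, let
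\[D(a)=\diag(a_1\Id_{I_1},\ldots,a_k\Id_{I_k}),\qquad
b \cdot \Sigma=b_1\Sigma_1+\ldots+b_k\Sigma_k.\]
The following is \cite[Theorem 1.2]{FJ19}.

\begin{theorem}\label{thm:main}
Fix $k$ and constants $C,c>0$. Let $n \to \infty$, and assume that $p/n$ and all
$I_r/n$ lie in $(c,C)$, and that $n\|B\|$ and all $\|\Sigma_r\|$ and $\|U_r\|$
are less than $C$. For every $z \in \C^+$, the system
\begin{align}
a_r&=-\tfrac{1}{I_r}\Tr\left((z\Id_p+b \cdot \Sigma)^{-1}\Sigma_r\right),
\label{eq:a}\\
b_r&=-\tfrac{1}{I_r}\Tr_r\left([\Id_{I_+}+FD(a)]^{-1}F\right),
\qquad r=1,\ldots,k,\label{eq:b}
\end{align}
has exactly one solution with $a \in (\C^+ \cup \{0\})^k$ and
$b \in (\overline{\C^+})^k$. Evaluated at this solution,
\begin{equation}\label{eq:m0}
m_0(z)=-\tfrac{1}{p}\Tr\left((z\Id_p+b \cdot \Sigma)^{-1}\right)
\end{equation}
is the Stieltjes transform of a probability measure $\mu_0$ on $\R$. Almost
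surely, $\mu_{\hat{\Sigma}}-\mu_0 \to 0$ weakly.
\end{theorem}

\begin{remark}
The sample covariance matrix is the case $k=1$, $U_1=\Id$, $B=n^{-1}\Id$. Then
$F=\Id$, equation (\ref{eq:b}) reads $b_1=-1/(1+a_1)$, and the theorem reduces to
that of Marcenko and Pastur \cite{MP67}.
\end{remark}

It is also shown in \cite{FJ19} that the system can be solved by iteration. Our
proof gives this with a rate.

\begin{theorem}\label{thm:algorithm}
In the setting of Theorem \ref{thm:main}, fix $z \in \C^+$ and any
$b^{(0)} \in (\overline{\C^+})^k$. For $t \geq 0$, obtain $a^{(t)}$ by inserting
$b^{(t)}$ in the right side of (\ref{eq:a}), and $b^{(t+1)}$ by inserting
$a^{(t)}$ in the right side of (\ref{eq:b}). Then $(a^{(t)},b^{(t)})$ converges
geometrically to the solution, at a rate that does not depend on $n$.
\end{theorem}

Later work on this model, including \cite{FSW21,XJ26}, has continued to use free
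probability. For related models there is a well-established alternative, which
combines Gaussian integration by parts with the Poincar\'e inequality
\cite{HT05,HKLNP08,PS11}, and the probabilistic half of our proof is an instance
of that method. Its closest earlier use is by Dupuy and Loubaton \cite{DL11}, for
complex Gaussian matrices and a class of positive semidefinite $F$.
Deitmar \cite{Dei26} recently treated more general Gram matrices, with
non-Gaussian entries, under non-degeneracy assumptions; see also \cite{ZTZXS26}.
These works concern positive semidefinite matrices. Much of their effort goes
into the deterministic equations, for which existence, uniqueness and stability
are established in separate steps. In \cite{DL11}, for example, existence comes
from analytic continuation and uniqueness from spectral radius bounds for
nonnegative matrices.

We obtain these three properties together, using the idea behind the
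Earle--Hamilton fixed-point theorem \cite{EH70,Har03}. That theorem was applied
to equations of random matrix theory by Helton, Rashidi Far and Speicher
\cite{HRS07}. Latourelle-Vigeant and Paquette \cite{LP23} use it for general
linearizations, a class that contains our model when $F$ is invertible. They
first regularize the equation and prove stability in the Carath\'eodory
pseudometric. That the regularization can be removed uniformly in the dimension
is a hypothesis of their global law, to be verified for each model.

The simplification here comes from Lemma \ref{lemma:bounds}, which shows that the
original $k$-dimensional system already has the room that the Earle--Hamilton
argument needs, for every Hermitian $F$. As a result we use no regularization,
no invariant metric, no estimate of a stability operator, and no analytic
continuation from large $z$. Singular $F$ and vanishing $\Sigma_r$ require no
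separate treatment.

\subsection{Overview of proof}
Substituting (\ref{eq:a}) into (\ref{eq:b}) gives an equation $b=\Phi(b)$ in
$\C^k$. The proof has three steps.
\begin{enumerate}[1.]
\item Suppose a bounded holomorphic map sends $\{\Im b_r>-\delta\}$ into
$\{\Im b_r \geq 0\}$. Then its iterates converge to a unique fixed point, and
every approximate fixed point is close to this one (Lemma \ref{lemma:iteration}).
\item The map $\Phi$ is of this kind, with $\delta$ proportional to $\Im z$
(Lemma \ref{lemma:bounds}).
\item A vector $\bar b$ of expected traces, formed from the resolvent of
$\hat\Sigma$, satisfies $\bar b=\Phi(\bar b)+O(1/n)$
(Lemma \ref{lemma:gaussian}).
\end{enumerate}

\subsection{Outline of paper}
Section \ref{sec:tools} lists the facts that we quote and carries out step 1.
Section \ref{sec:computation} carries out steps 2 and 3, for the more general
real or complex model of \cite[Theorem 4.1]{FJ19}, and concludes the proof.
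No result of \cite{FJ19} is used.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\HS$ for
the Hilbert--Schmidt norm, and $\|b\|_\infty=\max_r|b_r|$. For a square matrix,
$\Im A=(A-A^*)/(2i)$, and $\preceq$ is the positive semidefinite order. The open
upper half-plane is $\C^+$, and
\[\HH=(\overline{\C^+})^k,\qquad
\HH_\delta=\{b \in \C^k:\Im b_r>-\delta \text{ for all } r\}.\]
The Stieltjes transform of a measure $\mu$ is $m_\mu(z)=\int (x-z)^{-1}d\mu(x)$.
A Hermitian matrix $W$ has empirical spectral measure $\mu_W$, with Stieltjes
transform $m_W$. Weak convergence of a difference of measures to 0 is tested
against bounded continuous functions. For complex $\xi$,
$\Var \xi=\E|\xi-\E\xi|^2$.

\section{Gaussian and analytic tools}\label{sec:tools}

\subsection{Background}
Besides basic linear algebra, complex analysis and measure theory, we use only
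the following standard results.

\begin{proposition}\label{prop:gaussian}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\gamma \sim \Nor(0,\Id_d)$, and let $\phi:\R^d \to \C$ be smooth, with
$\phi$ and $\nabla\phi$ of polynomial growth. Then
$\E[\gamma_j\phi(\gamma)]=\E[\partial_j\phi(\gamma)]$ and
$\Var \phi(\gamma) \leq \E\|\nabla\phi(\gamma)\|^2$.
\item If $\Gamma \in \R^{n \times l}$ has i.i.d.\ $\Nor(0,1)$ entries, then
$\mathbb{P}[\|\Gamma\|>\sqrt{n}+\sqrt{l}+t] \leq e^{-t^2/2}$ for $t>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite[Section 2.1]{PS11} for (a) and \cite[Theorem II.13]{DS01} for (b).
\end{proof}

\begin{proposition}\label{prop:stieltjes}
\leavevmode
\begin{enumerate}[(a)]
\item A holomorphic function $m:\C^+ \to \C^+$ with $iy\,m(iy) \to -1$ as
$y \to \infty$ is the Stieltjes transform of a probability measure on $\R$.
\item If $\nu_j,\nu$ are probability measures on $\R$ and $m_{\nu_j} \to m_\nu$
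pointwise on $\C^+$, then $\nu_j \to \nu$ weakly.
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite{GH03}.
\end{proof}

\subsection{Iteration of holomorphic maps}
The next lemma is a quantitative form of the Earle--Hamilton theorem. The
dilation in its proof is due to Earle and Hamilton \cite{EH70}. We apply it along
a whole orbit at once, which makes the Carath\'eodory metric unnecessary.

\begin{lemma}\label{lemma:iteration}
Let $\delta,M>0$, and let $\Phi:\HH_\delta \to \HH$ be holomorphic with
$\|\Phi(b)\|_\infty \leq M$ for all $b \in \HH_\delta$. Then $\Phi$ has a unique
fixed point $b^\star$. Setting $\eps=\delta/(2M)$, its iterates $\Phi^t$ satisfy
\begin{equation}\label{eq:stability}
\|\Phi^t(b)-b^\star\|_\infty \leq
(1+1/\eps)^2(1+\eps)^{-t}\,\|\Phi(b)-b\|_\infty
\qquad \text{for all } b \in \HH,\ t \geq 0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $b \in \HH$. For $t \geq 1$ and $u \in \HH_\delta$, define
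\[\Psi_t(u)=(1+\eps)\Phi(u)-\eps\,\Phi^t(b).\]
Each coordinate of $\Psi_t(u)$ has imaginary part at least $-\eps M=-\delta/2$
and modulus at most $M+\delta$. So $\Psi_t \circ \cdots \circ \Psi_1$ is
holomorphic on $\HH_\delta$ and bounded by $M+\delta$. As $\Psi_t$ sends
$\Phi^{t-1}(b)$ to $\Phi^t(b)$, the chain rule shows that the derivative of this
composition at $b$ is $(1+\eps)^t(\Phi^t)'(b)$. If $\|v\|_\infty=1$, then
$b+\lambda v \in \HH_\delta$ for all complex $|\lambda|<\delta$, and Cauchy's
estimate on this disc gives
\[(1+\eps)^t\,\|(\Phi^t)'(b)v\|_\infty \leq (M+\delta)/\delta \leq 1+1/\eps.\]
Integrating along segments in the convex set $\HH$, we get
\[\|\Phi^t(b)-\Phi^t(b')\|_\infty \leq (1+1/\eps)(1+\eps)^{-t}\|b-b'\|_\infty
\qquad \text{for all } b,b' \in \HH,\ t \geq 0.\]
Hence there is at most one fixed point. Taking $b'=\Phi(b)$ and summing a
geometric series shows that $\Phi^t(b)$ converges to a limit $b^\star \in \HH$
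that satisfies (\ref{eq:stability}). By continuity, $\Phi(b^\star)=b^\star$.
\end{proof}

\section{Computation in the Gaussian model}\label{sec:computation}
Fix $k$, and let the dimensions $p,n_1,\ldots,n_k,l_1,\ldots,l_k$ and the
matrices below depend on an index $n$. Set $n_+=n_1+\ldots+n_k$. Let
$F \in \C^{n_+ \times n_+}$ be Hermitian, let $H_r \in \C^{l_r \times p}$, and put
$\Sigma_r=H_r^*H_r$. These matrices are deterministic. Let $G_1,\ldots,G_k$ be
independent, where $G_r$ is $n_r \times l_r$ and has i.i.d.\ centered Gaussian
entries of variance $1/n_r$, either real or circularly symmetric complex. Define
\[Z=\begin{pmatrix} G_1H_1 \\ \vdots \\ G_kH_k \end{pmatrix}
\in \C^{n_+ \times p},\qquad W=Z^*FZ.\]
From now on, $D(a)$, $\Tr_r$ and (\ref{eq:a}--\ref{eq:m0}) are read with $n_r$ in
place of $I_r$.

\begin{theorem}\label{thm:general}
Assume that $p/n$ and all $n_r/n$ lie in $(c,C)$, and that $\|F\|$ and all
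$\|H_r\|$ and $l_r/n$ are less than $C$, for constants $C,c>0$. Then:
\begin{enumerate}[(a)]
\item For every $z \in \C^+$, the system (\ref{eq:a}--\ref{eq:b}) has exactly one
solution $(a,b) \in (\C^+ \cup \{0\})^k \times \HH$. The iteration of Theorem
\ref{thm:algorithm} converges to it geometrically, at a rate independent of $n$.
\item The function $m_0$ in (\ref{eq:m0}) is the Stieltjes transform of a
probability measure $\mu_0$ on $\R$.
\item For every $z \in \C^+$ there is a constant $C'$, depending only on $k,c,C$
and $\Im z$, such that
\[\big\|\E(W-z\Id)^{-1}+(z\Id+b \cdot \Sigma)^{-1}\big\| \leq C'/n,\qquad
\E|m_W(z)-m_0(z)|^2 \leq C'/n^2.\]
\item Almost surely, $\mu_W-\mu_0 \to 0$ weakly as $n \to \infty$, for any joint
distribution of the matrices $W$ across different $n$.
\end{enumerate}
\end{theorem}

This contains Theorems \ref{thm:main} and \ref{thm:algorithm}. Indeed, let $Z$ be
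formed by stacking the matrices $I_r^{-1/2}\alpha_r$. It has the above
distribution with real $G_r$, $n_r=I_r$, $l_r=p$ and $H_r=\Sigma_r^{1/2}$. Since
$Y=X\beta+UZ$ and $BX=0$, we have $\hat\Sigma=Z^TFZ$ for $F=U^TBU$, and
$\|F\| \leq \|B\|\sum_r I_r\|U_r\|^2$ is bounded.

\subsection{Analysis of the fixed-point equations}
Choose $\kappa>0$, depending only on $k,c,C$, that is an upper bound for $\|F\|$,
$\sum_r\|\Sigma_r\|$ and every $n_r^{-1}\Tr \Sigma_r$. Suppressing the dependence
on $z$, define
\begin{align*}
T(b)&=-(z\Id+b \cdot \Sigma)^{-1},
& f_r(b)&=n_r^{-1}\Tr\big(T(b)\Sigma_r\big),\\
S(b)&=F\big[\Id+D(f(b))F\big]^{-1},
& \Phi_r(b)&=-n_r^{-1}\Tr_r S(b).
\end{align*}
For any square matrix $D$, the matrices $\Id+FD$ and $\Id+DF$ are invertible
together, and then $(\Id+FD)^{-1}F=F(\Id+DF)^{-1}$. So the system
(\ref{eq:a}--\ref{eq:b}) says that $a=f(b)$ and $b=\Phi(b)$.

\begin{lemma}\label{lemma:bounds}
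Let $\eta>0$ and $\delta=\eta/(2\kappa)$. For $\Im z \geq \eta$ and
$b \in \HH_\delta$, both inverses above exist, and:
\begin{enumerate}[(a)]
\item $\|T(b)\| \leq 2/\eta$, $\Im T(b) \succ 0$, and
$\Im f_r(b) \geq \delta|f_r(b)|^2$ for each $r$.
\item $\|[\Id+D(f(b))F]^{-1}\| \leq 2+\kappa/\delta$ and $\Im S(b) \preceq 0$.
\end{enumerate}
In particular, $\Phi$ is a holomorphic map from $\HH_\delta$ to $\HH$, bounded by
$M=\kappa(2+\kappa/\delta)$.
\end{lemma}
\begin{proof}
The matrix $A=z\Id+b \cdot \Sigma$ has
$\Im A \succeq (\eta-\delta\kappa)\Id=(\eta/2)\Id$. Hence $T=-A^{-1}$ exists,
$\|T\| \leq 2/\eta$, and $\Im T=T^*(\Im A)T \succeq (\eta/2)T^*T \succ 0$. Since
$n_rf_r=\Tr(H_rTH_r^*)$, Cauchy--Schwarz gives
\[n_r^2|f_r|^2 \leq \|H_r\|_\HS^2\|TH_r^*\|_\HS^2
\leq \kappa n_r \cdot (2/\eta)\Tr\big(H_r(\Im T)H_r^*\big)
=n_r^2\,\delta^{-1}\Im f_r.\]
This proves (a).

For (b), write $D=D(f(b))$, so that $\Im D \succeq \delta D^*D$ by (a). Take any
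$x \in \C^{n_+}$, and set $u=Fx$ and $y=(\Id+DF)x=x+Du$. As $u^*x=x^*Fx$ is real,
\begin{equation}\label{eq:key}
\kappa\|x\|\|y\| \geq \Im(u^*y)=u^*(\Im D)u
\geq \delta\|Du\|^2=\delta\|y-x\|^2.
\end{equation}
The right side is at least $\delta\|x\|(\|x\|-2\|y\|)$, so
$\|x\| \leq (2+\kappa/\delta)\|y\|$. Thus $\Id+DF$ is invertible, with the stated
bound. It follows that $y$ ranges over all of $\C^{n_+}$ and that $u=S(b)y$, and
(\ref{eq:key}) gives $\Im(y^*S(b)y)=-\Im(u^*y) \leq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(a,b)]
By Lemmas \ref{lemma:iteration} and \ref{lemma:bounds}, $\Phi$ has a unique fixed
point $b^\star=b^\star(z)$ in $\HH$, and $b^{(t)}=\Phi^t(b^{(0)})$ converges to it
at a geometric rate that depends only on $\kappa$ and $\Im z$. Lemma
\ref{lemma:bounds}(a) shows that $f_r(b^\star) \in \C^+ \cup \{0\}$. It also gives,
for $b,b' \in \HH$ and $\Im z \geq \eta$,
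\begin{equation}\label{eq:lipschitz}
\|T(b)-T(b')\|=\big\|T(b)\big((b-b') \cdot \Sigma\big)T(b')\big\|
\leq 4\kappa\eta^{-2}\|b-b'\|_\infty,
\end{equation}
so $a^{(t)}=f(b^{(t)})$ converges at the same rate. This proves (a).

The iterates $\Phi^t(0)$ are holomorphic in $z$, and by (\ref{eq:stability}) they
converge uniformly on each half-plane $\Im z \geq \eta$. Therefore $b^\star$ and
$m_0=p^{-1}\Tr T(b^\star)$ are holomorphic on $\C^+$, and $\Im m_0>0$ by Lemma
\ref{lemma:bounds}(a). Let $M_1$ be the value of $M$ for $\eta=1$. From
$\Id+zT(b)=-(b \cdot \Sigma)T(b)$ we obtain
\begin{equation}\label{eq:tail}
|1+iy\,m_0(iy)| \leq 2\kappa M_1/y \qquad \text{for all } y \geq 1.
\end{equation}
Now (b) follows from Proposition \ref{prop:stieltjes}(a).
\end{proof}

\subsection{Computing the expected resolvent}
Fix $z \in \C^+$. The implicit constants in $\lesssim$ and $O(\cdot)$ will depend
only on $k,c,C$ and $\Im z$, and $O(\cdot)$ refers to the operator norm. Define
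\[R=(W-z\Id)^{-1},\qquad K=FZR,\qquad Q=F-KZ^*F,\]
\[\hat a_r=n_r^{-1}\Tr(R\Sigma_r),\qquad \hat b_r=-n_r^{-1}\Tr_r Q,\qquad
\bar b=\E\hat b.\]
When $F$ is invertible, $R$, $K$ and $-Q$ are blocks of the inverse of the usual
linearization
$\big(\begin{smallmatrix} -z\Id & Z^* \\ Z & -F^{-1} \end{smallmatrix}\big)$.
This motivates the definitions, but we do not need it.

\begin{lemma}\label{lemma:gaussian}
We have $\bar b \in \HH$, and
\[\E R=T(\bar b)+O(1/n),\qquad \bar b=\Phi(\bar b)+O(1/n),\qquad
\Var m_W(z) \lesssim n^{-2}.\]
\end{lemma}
\begin{proof}
Let $L=1+\|Z\|$. Then $\|R\| \lesssim 1$, $\|K\| \lesssim L$ and
$\|Q\| \lesssim L^2$. Proposition \ref{prop:gaussian}(b), applied to the real and
imaginary parts of each $G_r$, gives $\E L^6 \lesssim 1$. Since $\Im R \succeq 0$,
we have $\Im Q=-FZ(\Im R)Z^*F \preceq 0$, and so $\bar b \in \HH$.

Regard $R,K,Q$ as smooth functions of $Z$, and let $\partial_V$ be the derivative
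in the direction $V \in \C^{n_+ \times p}$, which is real-linear in $V$. From
$\partial_VR=-R(V^*FZ+Z^*FV)R$ we get
\begin{equation}\label{eq:derivative}
\partial_VK=QVR-KV^*K.
\end{equation}
We may write $Z=\sum_j \gamma_jA_j$, where the $\gamma_j$ are i.i.d.\
$\Nor(0,1)$ and the deterministic matrices $A_j$ satisfy
$\|\sum_j v_jA_j\|_\HS \lesssim n^{-1/2}\|v\|$ for all real vectors $v$. The
functions to which we apply Proposition \ref{prop:gaussian}(a) have polynomial
growth in $\gamma$, as do their gradients.

\medskip
\noindent{\bf Step 1: Concentration.}
By the formulas above and $\partial_VQ=-(\partial_VK)Z^*F-KV^*F$,
\[\|\partial_VR\|_\HS+\|\partial_VQ\|_\HS \lesssim L^3\|V\|_\HS.\]
If $\xi$ is one of $\hat a_r$, $\hat b_r$ or $m_W(z)=p^{-1}\Tr R$, then
Cauchy--Schwarz gives $|\partial_V\xi| \lesssim n^{-1/2}L^3\|V\|_\HS$. Hence
$\|\nabla_\gamma\xi\| \lesssim L^3/n$, and Proposition \ref{prop:gaussian}(a)
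yields
\begin{equation}\label{eq:variance}
\Var \hat a_r+\Var \hat b_r+\Var m_W(z) \lesssim n^{-2}.
\end{equation}

\medskip
\noindent{\bf Step 2: Integration by parts.}
Now let $V$ be an independent copy of $Z$, and let $\E_V$ denote expectation over
$V$ alone. Integrating by parts in each $\gamma_j$ and using
(\ref{eq:derivative}),
\begin{equation}\label{eq:stein}
\begin{aligned}
\E[Z^*K]&=\E[V^*\,\partial_VK]=\E[(V^*QV)R]-\E[(V^*KV^*)K],\\
\E[KZ^*]&=\E[(\partial_VK)V^*]=\E[Q(VRV^*)]-\E[K(V^*KV^*)].
\end{aligned}
\end{equation}
For a deterministic matrix $A$ of the appropriate size, both $\E[G_r^*AG_r]$ and
$\E[G_rAG_r^*]$ equal $n_r^{-1}\Tr A$ times an identity matrix. Moreover,
$\E[G_r^*AG_r^*]$ equals $n_r^{-1}A^T$ if $G_r$ is real, and 0 if it is complex.
As the $G_r$ are independent and centered, it follows that
\[\E_V[V^*QV]=-\hat b \cdot \Sigma,\qquad \E_V[VRV^*]=D(\hat a),\qquad
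\big\|\E_V[V^*KV^*]\big\| \lesssim L/n.\]
For the last bound, note that the $r^\text{th}$ block of columns of
$\E_V[V^*KV^*]$ is either $n_r^{-1}H_r^*(K_rH_r^*)^T$ or 0, where $K_r$ is the
$r^\text{th}$ block of rows of $K$. Thus the last term in each line of
(\ref{eq:stein}) is $O(1/n)$. Since $Z^*K=\Id+zR$ and $KZ^*F=F-Q$, the two lines
give
\begin{align}
\E\big[(z\Id+\hat b \cdot \Sigma)R\big]&=-\Id+O(1/n),\label{eq:R}\\
\E\big[Q(\Id+D(\hat a)F)\big]&=F+O(1/n).\label{eq:Q}
\end{align}

\medskip
\noindent{\bf Step 3: Solving for the expectations.}
By (\ref{eq:variance}), replacing $\hat b$ by $\bar b$ in (\ref{eq:R}) costs
$O(1/n)$. Multiplying on the left by $-T(\bar b)$, which is bounded by Lemma
\ref{lemma:bounds}(a), we get $\E R=T(\bar b)+O(1/n)$. In particular
$\E\hat a=f(\bar b)+O(1/n)$, and (\ref{eq:variance}) gives
$\E\|\hat a-f(\bar b)\|_\infty^2 \lesssim n^{-2}$. By Cauchy--Schwarz and
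$\E\|Q\|^2 \lesssim 1$, replacing $\hat a$ by $f(\bar b)$ in (\ref{eq:Q}) also
costs $O(1/n)$. Multiplying on the right by $[\Id+D(f(\bar b))F]^{-1}$, which is
bounded by Lemma \ref{lemma:bounds}(b), we get $\E Q=S(\bar b)+O(1/n)$. Taking
normalized block traces gives $\bar b=\Phi(\bar b)+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(c,d)]
Lemma \ref{lemma:gaussian} and (\ref{eq:stability}) with $t=0$ give
$\|\bar b-b^\star\|_\infty \lesssim 1/n$. By (\ref{eq:lipschitz}),
$\E R=T(b^\star)+O(1/n)$, which is the first bound in (c). The second follows by
taking the normalized trace and using the variance bound.

By (c) and the Borel--Cantelli lemma, almost surely $m_W(z)-m_0(z) \to 0$ for
every $z$ in a countable dense subset of $\C^+$. On this event the convergence
holds on all of $\C^+$, because $|m_\mu'(z)| \leq (\Im z)^{-2}$ for any probability
measure $\mu$. Taking real parts in (\ref{eq:tail}),
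\[\tfrac12\,\mu_0\{|x| \geq y\} \leq \int \frac{x^2}{x^2+y^2}\,d\mu_0(x)
\leq \frac{2\kappa M_1}{y} \qquad \text{for all } y \geq 1,\]
so the measures $\mu_0$ are tight as $n$ varies. Every subsequence therefore has a
further subsequence along which $\mu_0$ converges weakly to a probability measure
$\nu$. Along it $m_W \to m_\nu$ pointwise, so $\mu_W \to \nu$ weakly by
Proposition \ref{prop:stieltjes}(b). This proves (d).
\end{proof}

\end{document}
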